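\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,mathtools}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\twist}{\mathcal Z}
\newcommand{\kf}{\mathfrak k}
\newcommand{\tf}{\mathfrak t}
\newcommand{\af}{\mathfrak a}
\newcommand{\bb}{\mathfrak b}
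\newcommand{\nf}{\mathfrak n}
\newcommand{\jj}{\mathbf j}
\newcommand{\bB}{\mathbf B}
\newcommand{\bH}{\mathbf H}
\newcommand{\bh}{\mathbf h}
\newcommand{\bt}{\boldsymbol\tau}
\newcommand{\ww}{\mathsf w}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Un}{\mathrm U}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\grad}{grad}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\begin{document}

\title{Twistor embeddings of hyperk\"ahler implosions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be the universal hyperk\"ahler implosion of a simply connected
compact Lie group $K$. For $K=\SU(n)$, Dancer, Kirwan and Swann used
the fundamental weights to map $Q$ to the sections of a vector bundle
over $\PP^1$, and asserted that their map is injective. We show that
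this fails for all $n\geqslant3$, and find, for every $K$, exactly
which sets of weights give an injective map. The result is an
equivariant closed embedding of $Q$, indexed by the lines of the root
arrangement. For simple $K\neq\SU(2)$ its target has the least
possible number of irreducible summands, and for $\SU(n)$ with
$n\geqslant3$ it has the least possible dimension. For every $K$ we
also determine the image, by algebraic conditions which do not involve
the metric.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Guillemin, Jeffrey and Sjamaar \cite{GJS} realised the universal
symplectic implosion of a simply connected compact group $K$ inside
the sum of the fundamental representations of $K$. Our purpose is to
find the hyperk\"ahler counterpart of this embedding for every such
$K$, to see how small it can be made, and to identify its image.

The universal hyperk\"ahler implosion $Q$ for $\SU(n)$ was constructed
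from quivers by Dancer, Kirwan and Swann \cite{DKS1}. It carries an
action of $K\times T\times\SU(2)$, where $T$ is a maximal torus. In
\cite{DKS2} they restricted holomorphic functions to twistor lines to
define an equivariant map
\begin{equation}\label{eq:old}
 \sigma\colon Q\to H^0\Bigl(\PP^1,\ \cO(2)\otimes(\kf_\C\oplus\tf_\C)
 \oplus\bigoplus_{j=1}^{n-1}\cO(j(n-j))\otimes\wedge^j\C^n\Bigr).
\end{equation}
Their main theorem says that $\sigma$ is injective. They also showed
that the associated map $\tilde\sigma$ on the twistor space is
generically injective, and proposed an extension to other groups (see
also \cite{DDKS}). Since then the variety underlying $Q$ has been
studied for all $K$ in \cite{GR,GK,Gannon}. Odaka \cite{Odaka} has
shown that every symplectic singularity is a hyperk\"ahler cone, and
Crooks and Mayrand \cite{CM} have constructed the stratified
hyperk\"ahler structure and the $\SU(2)$-action on $Q$ for every
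semisimple $K$. The embedding problem can therefore be posed in
general.

It turns out that the statement needs correcting even for $\SU(n)$.
Some fibres of \eqref{eq:old} are tori of dimension $n-2$, and for
$n\geqslant3$ there is no equivariant injection of $Q$ into its target
at all. For any $K$ we attach a map $\sigma_\Pi$ of the same kind to
each finite set $\Pi$ of weights, dominant or not. We prove that
$\sigma_\Pi$ is injective if and only if, in every intersection of
root planes, the elements of $\Pi$ generate the lattice of weights
(Theorem~\ref{thm:criterion}).

The most economical choice is a set $\Gamma_+$ containing one
primitive weight from each line of the root arrangement. The summand
$\tf_\C$ can then be dropped, and we obtain a closed embedding
\begin{equation}\label{eq:new}
 \sigma_\circ\colon Q\to\cR_\circ=(\kf\otimes\R^3)\oplus
 \bigoplus_{\gamma\in\Gamma_+}H^0(\PP^1,\cO(\ell_\gamma)\otimes V_\gamma)
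\end{equation}
(Theorem~\ref{thm:embedding}). Here $V_\gamma$ has extremal weight
$\gamma$ and $\ell_\gamma=\sum_{\alpha>0}\abs{\ip{\gamma,\alpha^\vee}}$.
For $\SU(n)$ this means taking $\binom{n-1}{j}$ copies of
$\wedge^j\C^n$ instead of one. If $K\neq\SU(2)$ is simple, no
representation admitting an equivariant injection of $Q$ has fewer
irreducible summands than $\cR_\circ$. If $K=\SU(n)$ and
$n\geqslant3$, none has real dimension smaller than
\begin{equation}\label{eq:dim}
 \dim_\R\cR_\circ=3(n^2-1)+\sum_{j=1}^{n-1}\binom nj^2\bigl(j(n-j)+1\bigr)
\end{equation}
(Theorem~\ref{thm:minimal}).

To find the image we must decide which real sections of the twistor
space come from points of $Q$. Theorem~\ref{thm:image} answers this on
all strata at once. There are two independent conditions. The section
must be semistable for $T_\C$ at each point, and its
$\kf_\C$-component, taken in a faithful representation, must be the
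moment map of a quiver. The use of an inclusion $K\subseteq\SU(m)$
follows a suggestion in \cite[\S8]{DKS2}. The proof passes through
Nahm's equations. Their relation to adjoint orbits is due to
Kronheimer, Biquard and Kovalev \cite{Kr,Biq,Kov}, and the resulting
twistor lines were studied by Bielawski \cite{B1,B2}. In \cite{CM}
solutions with regular limits are lifted to real sections in order to
construct the metric on $Q$.

We take two substantial results from the literature: the generators of
$\cO(Q)$ found by Ginzburg and Riche, and the existence of the
hyperk\"ahler structure. These are recalled in \S\ref{sec:variety} and
\S\ref{sec:lines}. In \S\ref{sec:maps} we define the maps, give an
explicit counterexample for $\SU(3)$ and state the theorems.
Section~\ref{sec:orbits} analyses torus orbits along twistor lines.
The embedding theorems are proved in \S\ref{sec:embeddings} and the
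image is found in \S\ref{sec:image}. We end in \S\ref{sec:other} with
groups which are not simply connected, and with a question left open.

\section{The implosion as an affine variety}
\label{sec:variety}

In this section we fix notation and write down coordinates on $Q$.

Let $K$ be compact, connected and simply connected, with maximal torus
$T$ and Weyl group $W$. Let $\bb=\tf_\C\oplus\nf$ be a Borel
subalgebra and put $N=\exp\nf$. Fix an invariant bilinear form on
$\kf_\C$ which is positive definite on $i\kf$, and use it to place the
weight lattice $\Lambda$ in $\af=i\tf$. A star denotes the Hermitian
adjoint. For a root $\alpha$ and $\xi\in\tf_\C$ we write
$\xi_\alpha=\ip{\xi,\alpha^\vee}$, and for real $r$ we write
$r^\pm=\max(\pm r,0)$.

A \emph{flat} is an intersection of root planes in $\af$, including
$\af$ itself. A \emph{face} is a closed face of any Weyl chamber. The
flats are the linear spans of the faces. Let $\Gamma$ be the union of
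the Weyl orbits of the fundamental weights $\varpi_j$. The elements of
$\Gamma$ in a face generate it as a cone, and form a basis of
$\Lambda\cap F$, where $F$ is its span. In particular $\Gamma$
consists of the primitive weights on the one-dimensional flats. Choose
$\Gamma_+$ with $\Gamma=\Gamma_+\sqcup(-\Gamma_+)$.

As a variety the universal hyperk\"ahler implosion is
\begin{equation*}
 Q=\Spec\cO(K_\C\times_N\bb),
\end{equation*}
and it contains $K_\C\times_N\bb=T^*(K_\C/N)$ as a dense open subset.
The group $K_\C$ acts on the left, and $T_\C$ acts by
$[g,\xi]t=[gt,\Ad_{t^{-1}}\xi]$. The complex moment maps are
\begin{equation*}
 B[g,\xi]=\Ad_g\xi\in\kf_\C,\qquad
 \tau[g,\xi]=\xi\bmod\nf\ \in\tf_\C .
\end{equation*}
Let $\cO(Q)_\gamma$ consist of the functions with
$f(xt)=\gamma(t)f(x)$. We need the following facts from
\cite[\S3.6, \S5.5]{GR} and \cite{GK}, in the form given in
\cite[Theorem 2.1, Lemma 2.2]{Gannon}.

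\begin{theorem}\label{thm:GR}
The algebra $\cO(Q)$ is finitely generated. There is an action of $W$
on $Q$, commuting with $K_\C$, such that $\ww(xt)=\ww(x)\ww(t)$,
$B(\ww x)=B(x)$ and $\tau(\ww x)=\ww\tau(x)$. The components of $B$
and $\tau$ generate $\cO(Q)_0$. For dominant $\gamma$ the
$\cO(Q)_0$-module $\cO(Q)_\gamma$ is generated by
$\cO(K_\C/N)_\gamma$.
\end{theorem}

Say that elements of $\kf_\C$ and $\tf_\C$ \emph{match} if all
invariant polynomials agree on them. The image of $(B,\tau)$ is the
set of matching pairs. By the theorem, the fibre over such a pair
contains exactly one closed $T_\C$-orbit.

For $\gamma\in\Lambda$ let $V_\gamma$ be an irreducible unitary
representation with a chosen unit vector $e_\gamma$ of extremal weight
$\gamma$. We take $V_{-\gamma}=V_\gamma^*$ and
$e_{-\gamma}=e_\gamma^*$. The points $[g,\tau]$ with $\tau\in\tf_\C$
regular form an open subset of $Q$ isomorphic to
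$K_\C\times\tf_\C^{\mathrm{reg}}$, and on it we put
\begin{equation}\label{eq:v}
 v_\gamma[g,\tau]=\prod_{\alpha>0}\tau_\alpha^{\gamma_\alpha^-}\;
 g\,e_\gamma .
\end{equation}

\begin{lemma}\label{lem:v}
The map $v_\gamma$ extends to a morphism $Q\to V_\gamma$, whose
components generate $\cO(Q)_\gamma$ over $\cO(Q)_0$.
\end{lemma}

\begin{proof}
Let $M_\gamma$ be the $\cO(\tf_\C)$-module of $K_\C$-equivariant
morphisms $Q\to V_\gamma$ of $T_\C$-weight $\gamma$. On
$K_\C\times\tf_\C^{\mathrm{reg}}$ the maps with this equivariance are
$f[g,\tau]=p(\tau)ge_\gamma$ with $p\in\cO(\tf_\C^{\mathrm{reg}})$.
Such a map extends to $Q$ exactly when $f[1,\cdot]$ has no pole along
any of the hyperplanes $\tau_\alpha=0$ in $\bb$.

Let $E_\alpha$ be a root vector with $\alpha>0$. If no other positive
root vanishes on $\tau$, then $\ad(\tau+cE_\alpha)$ is invertible on
$\nf/\C E_\alpha$. The action map
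$N\times(\tf_\C\oplus\C E_\alpha)\to\bb$ is thus a submersion at such
points, and we may test for a pole along $\tau_\alpha=0$ on
$\tf_\C\oplus\C E_\alpha$. There
\begin{equation*}
 f[1,\tau+cE_\alpha]
 =p(\tau)\exp\bigl(-cE_\alpha/\ip{\alpha,\tau}\bigr)e_\gamma .
\end{equation*}
As $\gamma$ is extremal, $E_\alpha^ke_\gamma\neq0$ exactly when
$k\leqslant\gamma_\alpha^-$. Hence $M_\gamma$ is free of rank one with
generator $v_\gamma$.

The action of $W$ permutes the modules $M_\gamma$ semilinearly, so it
permutes the $v_\gamma$ up to non-zero constants. This reduces the
last assertion to dominant $\gamma$, where it is part of
Theorem~\ref{thm:GR}.
\end{proof}

From \eqref{eq:v} we have, on all of $Q$,
\begin{equation}\label{eq:relations}
 Bv_\gamma=\ip{\gamma,\tau}v_\gamma,\qquad
 v_{\gamma+\delta}=v_\gamma\otimes v_\delta .
\end{equation}
The second equation is for $\gamma,\delta$ in a common closed chamber,
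with $V_{\gamma+\delta}$ included in $V_\gamma\otimes V_\delta$ by
$e_{\gamma+\delta}=e_\gamma\otimes e_\delta$. It follows that
\begin{equation}\label{eq:A}
 (B,\tau,(v_\gamma)_{\gamma\in\Gamma})\colon Q\to
 \cA=\kf_\C\oplus\tf_\C\oplus\bigoplus_{\gamma\in\Gamma}V_\gamma
\end{equation}
is a closed embedding, and we regard $Q$ as a subset of $\cA$. The
conical action of $\C^*$ is
$c\cdot[g,\xi]=[g,c^2\xi]\prod_{\alpha>0}\alpha^\vee(c)$, as in
\cite[\S3.2]{Gannon}. It gives $B$ and $\tau$ degree $2$, and gives
$v_\gamma$ degree $\ell_\gamma=\sum_{\alpha>0}\abs{\gamma_\alpha}$.

The hypertoric variety of the root arrangement, which is central to
\cite{DKS2}, is easily seen in these coordinates. Given
$\tau\in\tf_\C$ and complex numbers with
$a_\alpha b_\alpha=\tau_\alpha$ for $\alpha>0$, put
\begin{equation}\label{eq:y}
 y(\tau,a,b)=\Bigl(\tau,\ \tau,\ \Bigl(\prod_{\alpha>0}
 a_\alpha^{\gamma_\alpha^+}b_\alpha^{\gamma_\alpha^-}\,e_\gamma
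 \Bigr)_{\gamma\in\Gamma}\Bigr)\in\cA ,
\end{equation}
and let $Q_T$ be the set of these points. If $\tau$ is regular then
$y(\tau,a,b)=[\prod_{\alpha>0}\alpha^\vee(a_\alpha),\tau]$. The other
points of $Q_T$ are limits of these, since multiplication
$\C^2\to\C$ is an open map. Therefore
\begin{equation}\label{eq:sweep}
 Q=\overline{K_\C Q_T}\subseteq\cA .
\end{equation}

Finally put $n_\gamma=\sum_{\alpha>0}\gamma_\alpha^-$ and define an
antilinear map of $\cA$ by
\begin{equation}\label{eq:j0}
 \jmath\,(B,\tau,(v_\gamma))
 =\bigl(-B^*,-\tau^*,((-1)^{n_\gamma}v_{-\gamma}^*)\bigr).
\end{equation}
Then $\jmath\,y(\tau,a,b)=y(-\tau^*,\bar b,-\bar a)$ and
$\jmath(gxt)=(g^*)^{-1}\jmath(x)(t^*)^{-1}$. So $\jmath$
preserves~$Q$.

\section{The hyperk\"ahler structure and its twistor lines}
\label{sec:lines}

In this section we recall the properties of the hyperk\"ahler
structure which will be used.

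For $K=\SU(n)$ consider quivers with maps
$\alpha_k\colon\C^k\to\C^{k+1}$ and $\beta_k\colon\C^{k+1}\to\C^k$ for
$0\leqslant k<n$, such that
\begin{equation}\label{eq:quiver}
 \begin{gathered}
 \alpha_{k-1}\beta_{k-1}-\beta_k\alpha_k=\lambda_k^\C I,\\
 \alpha_{k-1}\alpha_{k-1}^*-\beta_{k-1}^*\beta_{k-1}
 +\beta_k\beta_k^*-\alpha_k^*\alpha_k=\lambda_k^\R I
 \end{gathered}
 \qquad(1\leqslant k<n)
\end{equation}
for some scalars $\lambda_k^\C,\lambda_k^\R$. The quotient of the set
of solutions by $\prod_{k<n}\SU(k)$ is a stratified hyperk\"ahler
cone, identified with $Q$ in \cite[Theorem 7.18]{DKS1}. The torus acts
as $\prod_{k<n}\Un(k)/\SU(k)$. We make the identification so that
$K_\C\times_N\bb$ is the locus where all $\alpha_k$ are injective;
transposition exchanges this with the locus where all $\beta_k$ are
surjective. Then $B$ is the trace-free part of
$\alpha_{n-1}\beta_{n-1}$, and
$v_{\varpi_j}=\wedge^j(\alpha_{n-1}\cdots\alpha_j)$.

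The following properties come from the quotient construction when
$K=\SU(n)$. For general $K$ they are due to Crooks and Mayrand
\cite[Theorems A, E and 10.1, Corollary 12.6 and \S9]{CM}.
\begin{enumerate}
\item[(Q1)] $Q$ is stratified by $K_\C\times T_\C$-invariant complex
 submanifolds, each of which is hyperk\"ahler. The action of
 $K\times T$ on them has a hyperk\"ahler moment map which is
 continuous on $Q$, vanishes at the vertex, and has complex part
 $(B,\tau)$.
\item[(Q2)] The conical action extends to a continuous action of
 $\HH^*=\R_{>0}\times\SU(2)$ commuting with $K\times T$. The group
 $\SU(2)$ acts isometrically on each stratum and rotates the complex
 structures $\mathsf I,\mathsf J,\mathsf K$.
\item[(Q3)] The open stratum is a metric cone, on which the action of
 $\HH^*$ is generated by the Euler field $\mathsf e$ and by
 $\mathsf{Ie},\mathsf{Je},\mathsf{Ke}$. The function
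 $\rho=\abs{\mathsf e}^2$ extends continuously to $Q$ and vanishes
 only at the vertex.
\end{enumerate}

Write quaternions as $u=z+w\jj$ with $z,w\in\C$. After scaling the
metric and rotating $\mathsf J$ about $\mathsf I$, we may follow the
conventions of the flat model
\begin{equation*}
 u\cdot(a,b)=(za+w\bar b,\ zb-w\bar a),
\end{equation*}
in which the complex and real moment maps of the circle are $ab$ and
$\abs a^2-\abs b^2$. Thus the real moment maps are $H\colon Q\to i\kf$
and $h\colon Q\to\af$. If $\xi\in i\kf\oplus\af$ generates the vector
field $\xi_Q$, then
\begin{equation}\label{eq:grad}
 \grad\ip{(H,h),\xi}=2\xi_Q,\qquad d\rho(\xi_Q)=2\ip{(H,h),\xi}.
\end{equation}
The first equation holds on each stratum. The second holds on the open
stratum, and hence along every orbit of $\xi_Q$, because its
integrated form is preserved under limits.

We identify $\kf\otimes\R^3$ with the pairs
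$(B,H)\in\kf_\C\times i\kf$, and with the \emph{real quadratics}
\begin{equation*}
 \bB(u)=z^2B-zwH-w^2B^* .
\end{equation*}
The action of $u\in\HH^*$ sends $(B,H)$ to $(\bB(u),\bH(u))$, where
\begin{equation}\label{eq:Hu}
 \bH(u)=(\abs z^2-\abs w^2)H+2z\bar wB+2\bar zwB^* .
\end{equation}
The norm $\abs H^2+4\abs B^2$ is $\SU(2)$-invariant. We use $\bt(u)$
and $\bh(u)$ in the same way for $\tf\otimes\R^3$. The hyperk\"ahler
moment map is $\HH^*$-equivariant, so its value at $q$ is the pair of
real quadratics $\bB_q(u)=B(uq)$ and $\bt_q(u)=\tau(uq)$.

By a \emph{section} we mean a $\C^*$-equivariant polynomial map
$s\colon\HH=\C^2\to Q$. These are the holomorphic sections of the
twistor space
\begin{equation*}
 \twist_Q=(\HH^*\times Q)/\C^*\to\PP^1 .
\end{equation*}
The \emph{twistor line} of $q\in Q$ is $s_q(u)=uq$. For $q$ in the
open stratum $s_q$ is holomorphic on $\HH^*$ by (Q3), so its
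coordinates are homogeneous polynomials. By continuity $s_q$ is a
section for every $q$. Similarly $\jj$ is antiholomorphic on the open
stratum and commutes with $K\times T$, so on all of $Q$ we have
\begin{equation}\label{eq:j}
 \jj(gxt)=(g^*)^{-1}(\jj x)(t^*)^{-1}\qquad(g\in K_\C,\ t\in T_\C).
\end{equation}

\begin{remark}\label{rem:normal}
Transporting the hyperk\"ahler structure by an element of
$\exp\af\subset T_\C$ preserves all these properties, and merely
multiplies each $v_\gamma$ by a positive constant.
Proposition~\ref{prop:real} will show that this freedom can be used to
make $\jj$ act as the map $\jmath$ of \eqref{eq:j0}. This
normalisation is understood in Theorem~\ref{thm:image} and from
\S\ref{sec:embeddings} onwards.
\end{remark}

\section{Maps to spaces of sections}
\label{sec:maps}

In this section we define the maps $\sigma_\Pi$ and state our results.

\begin{definition}
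For a finite set $\Pi\subset\Lambda$ let
\begin{equation*}
 \cE_\Pi=\cO(2)\otimes(\kf_\C\oplus\tf_\C)\oplus
 \bigoplus_{\gamma\in\Pi}\cO(\ell_\gamma)\otimes V_\gamma,
 \qquad\cR_\Pi=H^0(\PP^1,\cE_\Pi).
\end{equation*}
Let $\tilde\sigma_\Pi\colon\twist_Q\to\cE_\Pi$ be the holomorphic map
induced by $(B,\tau,(v_\gamma)_{\gamma\in\Pi})$, and define
$\sigma_\Pi\colon Q\to\cR_\Pi$ by
\begin{equation*}
 \sigma_\Pi(q)=\bigl(\bB_q,\ \bt_q,\ (v_\gamma\circ s_q)_{\gamma\in\Pi}\bigr).
\end{equation*}
The map $\sigma_\circ$ of \eqref{eq:new} is $\sigma_{\Gamma_+}$ with
the component $\bt_q$ omitted.
\end{definition}

These maps are continuous and $K\times T\times\SU(2)$-equivariant,
where $T$ acts trivially on $\kf_\C\oplus\tf_\C$ and by the scalar
$\gamma$ on $V_\gamma$. If $K=\SU(n)$ and $\Pi$ is the set of
fundamental weights, then $\sigma_\Pi$ is the map \eqref{eq:old} of
\cite[Definition 4.7]{DKS2}.

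\begin{example}\label{ex:counter}
Let $n=3$. For $c\in S^1$ consider the quiver
\begin{equation*}
 \alpha_1=\begin{pmatrix}c\\0\end{pmatrix},\quad\beta_1=0,\quad
 \alpha_2=0,\quad\beta_2=\begin{pmatrix}0&0&0\\0&0&1\end{pmatrix}.
\end{equation*}
It satisfies \eqref{eq:quiver} with $\lambda^\C=(0,0)$ and
$\lambda^\R=(-1,1)$. Only the identity of $\SU(1)\times\SU(2)$ fixes
$\beta_2$, so different values of $c$ give different points of $Q$.
The moment maps for $K$ and $T$ do not depend on $c$, and for all
$z,w$
\begin{equation*}
 (z\alpha_2+w\beta_2^*)(z\alpha_1+w\beta_1^*)=0,\qquad
 \wedge^2(z\alpha_2+w\beta_2^*)=0 .
\end{equation*}
So \eqref{eq:old} collapses a circle, contrary to
\cite[Theorem 4.11]{DKS2}. The gap is in \cite[Lemma 6.2]{DKS2}, where
the centraliser of $\lambda$ is taken to be the Levi factor of a
standard parabolic. In this example the only positive root vanishing
on $\lambda$ is not simple. The generic injectivity of $\tilde\sigma$
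is not affected.
\end{example}

The next three theorems and the corollary will be proved in
\S\ref{sec:embeddings}.

\begin{theorem}\label{thm:criterion}
For a finite set $\Pi\subset\Lambda$ the following are equivalent.
\begin{enumerate}
\item[(i)] The map $\sigma_\Pi$ is injective.
\item[(ii)] There is a $T$-equivariant injection of $Q$ into a
 finite-dimensional complex representation of $T$ whose non-zero
 weights lie in $\Pi$.
\item[(iii)] For every flat $F$ the set $\Pi\cap F$ generates
 $\Lambda\cap F$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:old}
Let $K$ be simple of rank $r$ and let $\Pi$ be the set of fundamental
weights. The fibres of $\sigma_\Pi$ are tori, and the largest have
dimension $r-1$. In particular \eqref{eq:old} is injective only for
$n=2$.
\end{corollary}

\begin{theorem}\label{thm:embedding}
For every $K$ the map $\sigma_\circ\colon Q\to\cR_\circ$ is a
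homeomorphism onto a closed subset, and restricts to a smooth
embedding of each stratum. The map $\tilde\sigma_\Pi$ is a closed
holomorphic embedding if and only if $\Gamma\subseteq\Pi$.
\end{theorem}

\begin{theorem}\label{thm:minimal}
Let $K\neq\SU(2)$ be simple, and let $E$ be a finite-dimensional real
representation of $K\times T\times\SU(2)$ admitting an equivariant
injection $Q\to E$. Then $E$ has at least $1+\abs{\Gamma_+}$
irreducible summands. If $K=\SU(n)$ then $\dim_\R E$ is at least
\eqref{eq:dim}. Both bounds are attained by $\cR_\circ$.
\end{theorem}

It is convenient to describe the image using $\sigma_\Gamma$, of which
$\sigma_\circ$ is a projection. We view an element $s$ of $\cR_\Gamma$
as a polynomial map $\HH\to\cA$, with components $\bB$, $\bt$ and
$s_\gamma$. Thus $\sigma_\Gamma(q)=s_q$. The following will be proved
in \S\ref{sec:image}.

\begin{theorem}\label{thm:image}
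Fix an inclusion $K\subseteq\SU(m)$. An element $s\in\cR_\Gamma$ lies
in $\sigma_\Gamma(Q)$ if and only if it satisfies these three
conditions.
\begin{enumerate}
\item[(i)] For all $u$ we have $s(u)\in\overline{K_\C Q_T}$ and
 $s(\jj u)=\jmath\,s(u)$. In particular $\bB$ and $\bt$ are real
 quadratics, so $\bh(u)$ is defined.
\item[(ii)] For all $u$ we have $s_\gamma(u)\neq0$ whenever
 $\gamma\in\Gamma$ lies in the smallest face containing $\bh(u)$.
\item[(iii)] There is a solution of \eqref{eq:quiver}, with $n=m$,
 such that for all $u$ the matrix $\bB(u)$ is the trace-free part of
 \[(z\alpha_{m-1}+w\beta_{m-1}^*)(z\beta_{m-1}-w\alpha_{m-1}^*).\]
\end{enumerate}
\end{theorem}

\section{Torus orbits along twistor lines}
\label{sec:orbits}

In this section we attach a cone and a flat to each point of $Q$, and
follow them along twistor lines. The role of the Weyl chambers in the
invariant theory of $T_\C$ on $Q$ also appears in \cite[\S4]{BG}.

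For $x\in Q$ let $C_x$ be the union of those faces whose elements
$\gamma\in\Gamma$ all satisfy $v_\gamma(x)\neq0$. Let $F_x$ be the
span of $C_x$.

\begin{lemma}\label{lem:cone}
The set $C_x$ is a convex cone, $F_x$ is a flat, and for
$\gamma\in\Lambda$ we have $v_\gamma(x)\neq0$ if and only if
$\gamma\in C_x$. The stabiliser of $x$ in $T_\C$ is the annihilator of
$\Lambda\cap F_x$, and $xT_\C$ is closed if and only if $C_x=F_x$.
Every flat occurs as $F_x$ for some $x$.
\end{lemma}

\begin{proof}
By \eqref{eq:relations}, the set of $\gamma$ with $v_\gamma(x)\neq0$
is $\Lambda\cap C_x$. By Lemma~\ref{lem:v} it is also the set of
$\gamma$ for which $\cO(Q)_\gamma$ does not vanish at $x$, so it is
closed under addition. As the faces are rational, $C_x$ is convex. A
face of maximal dimension in $C_x$ therefore spans $F_x$. Hence $F_x$
is a flat and $\Lambda\cap C_x$ generates $\Lambda\cap F_x$, which
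gives the stabiliser. The criterion for a closed orbit is the usual
one for a linear torus action.

Given a flat $F$, choose $\tau\in F$ lying only on those root planes
which contain $F$. Put $x=y(\tau,a,a)$ with $a_\alpha^2=\tau_\alpha$.
By \eqref{eq:y}, $v_\gamma(x)\neq0$ exactly when $\gamma$ lies on all
these planes. So $F_x=F$.
\end{proof}

Note that $x\exp(r\xi)$, for $\xi\in\af$, converges as $r\to+\infty$
exactly when $\ip{\xi,\cdot}\leqslant0$ on $C_x$. The next lemma is
the Kempf--Ness argument applied to $\rho$.

\begin{lemma}\label{lem:KN}
The point $h(x)$ lies in the interior of $C_x$ relative to $F_x$. If
$xT_\C$ is closed then $h(xT_\C)=F_x$.
\end{lemma}

\begin{proof}
By \eqref{eq:grad} the function $r\mapsto\rho(x\exp r\xi)$ has
derivative $2\ip{h(x),\xi}$ at $0$. It is constant if $\xi\perp F_x$,
and strictly convex otherwise. If $\ip{\xi,\cdot}\leqslant0$ on $C_x$
it is bounded for $r\geqslant0$. Then $\ip{h(x),\xi}\leqslant0$, with
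strict inequality unless $\xi\perp F_x$. This proves the first
statement.

By homogeneity and (Q3) there is $\epsilon>0$ with
$\rho\geqslant\epsilon\abs{v_\gamma}^{2/\ell_\gamma}$ for all
$\gamma\in\Gamma$. So if $C_x=F_x$, the function $\rho(x\exp\xi)$
grows exponentially in $\xi\in F_x$. For $\theta\in F_x$ the function
$\rho(x\exp\xi)-2\ip{\theta,\xi}$ thus has a minimum on $F_x$. There
$h(x\exp\xi)-\theta$ is orthogonal to $F_x$ and belongs to $F_x$, so
it is zero.
\end{proof}

Let $s$ be a section with $s(\jj u)=\jj s(u)$ or
$s(\jj u)=\jmath\,s(u)$. By \eqref{eq:j}, its analogue for $\jmath$,
and the criterion for convergence above, we have
$C_{s(\jj u)}=-C_{s(u)}$. The cone $C_{s(u)}$ is constant for
\emph{generic} $u$, that is, outside finitely many complex lines. This
generic cone is therefore a linear space, so
\begin{equation}\label{eq:closed}
 s(u)T_\C\ \text{is closed for generic }u.
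\end{equation}
The points $q$ and $uq$, for $u\in\HH^*$, have the same stabiliser in
$T$, so $F_{uq}=F_q$. With \eqref{eq:closed} this gives
\begin{equation}\label{eq:support}
 v_\gamma\circ s_q\neq0\iff\gamma\in F_q .
\end{equation}
Moreover $h(uq)\in F_q$ for all $u$, and so by \eqref{eq:Hu}
\begin{equation}\label{eq:tauF}
 \bt_q(u)\in F_q\otimes\C\quad\text{for all }u.
\end{equation}

The following rigidity statement is used both for injectivity and for
the image.

\begin{proposition}\label{prop:rigid}
Let $q\in Q$, and let $s$ be a section satisfying \eqref{eq:closed}
such that for all $u$
\begin{equation*}
 B(s(u))=B(uq),\qquad\tau(s(u))=\tau(uq),\qquad h(uq)\in C_{s(u)} .
\end{equation*}
Then $s=s_qt$ for a constant $t\in T_\C$. If also $s(\jj)=\jj s(1)$,
then $t$ can be taken in $T$, and $s=s_{qt}$.
\end{proposition}

\begin{proof}
For generic $u$ the points $s(u)$ and $uq$ have closed orbits and lie
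in one fibre of $(B,\tau)$. They therefore lie in the same orbit. So
$v_\gamma\circ s=0$ for $\gamma\notin F_q$, while for
$\gamma\in\Lambda\cap F_q$
\begin{equation*}
 v_\gamma\circ s=f_\gamma\cdot(v_\gamma\circ s_q),
\end{equation*}
where the $f_\gamma$ are non-zero rational functions on $\PP^1$ with
$f_{\gamma+\delta}=f_\gamma f_\delta$.

Fix any $u\neq0$. The order of vanishing of $f_\gamma$ at $[u]$ is
additive in $\gamma$, and extends to a linear function $\nu$ on $F_q$.
If $\gamma\in C_{uq}$ then $f_\gamma$ has no pole at $[u]$, and if
$\gamma\in C_{s(u)}$ it has no zero. Thus $\nu\geqslant0$ on $C_{uq}$
and $\nu\leqslant0$ on $C_{s(u)}$. The point $h(uq)$ lies in the
second cone, and by Lemma~\ref{lem:KN} in the interior of the first
relative to $F_q$. Hence $\nu=0$. So the $f_\gamma$ are constant, and
$f_\gamma=\gamma(t)$ for some $t\in T_\C$.

If $s(\jj)=\jj s(1)$ then $(\jj q)t=(\jj q)(t^*)^{-1}$ by
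\eqref{eq:j}. Thus $\abs{\gamma(t)}=1$ on $\Lambda\cap F_q$, and we
may replace $t$ by its unitary part.
\end{proof}

Taking $s$ to be a second twistor line and using Lemma~\ref{lem:KN},
we obtain the following (compare \cite[Theorem C]{CM}).

\begin{corollary}\label{cor:fibres}
The non-empty fibres of $q\mapsto(\bB_q,\bt_q)$ are the $T$-orbits.
\end{corollary}

We can now justify Remark~\ref{rem:normal}.

\begin{proposition}\label{prop:real}
There is $p\in\exp\af$ with $\jj x=\jmath(x)p$ for all $x\in Q$.
Consequently $\jj(xp^{1/2})p^{-1/2}=\jmath(x)$.
\end{proposition}

\begin{proof}
Let $q=[1,\tau]$ with $\tau$ regular. Then $tq=qt$ for $t\in T$, and
the same holds for $uq$. So $B(uq)\in\tf_\C$ and
$v_\gamma(uq)\in\C e_\gamma$. As $F_q=\af$, the first equation of
\eqref{eq:relations} gives $\bB_q=\bt_q$. Choose $a_\alpha,b_\alpha$
with $a_\alpha b_\alpha=\tau_\alpha$ and
$\abs{a_\alpha}^2-\abs{b_\alpha}^2=h(q)_\alpha$, and put
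\begin{equation*}
 s(u)=y\bigl(\bt_q(u),a(u),b(u)\bigr),\quad
 a(u)=za+w\bar b,\quad b(u)=zb-w\bar a .
\end{equation*}
This is a section with $s(\jj u)=\jmath\,s(u)$. We have
$h(uq)_\alpha=\abs{a_\alpha(u)}^2-\abs{b_\alpha(u)}^2$. So if $\gamma$
lies in the smallest face containing $h(uq)$, then $\gamma_\alpha>0$
implies $a_\alpha(u)\neq0$ and $\gamma_\alpha<0$ implies
$b_\alpha(u)\neq0$. Hence $h(uq)\in C_{s(u)}$.

By Proposition~\ref{prop:rigid} we have $s_q=st$ for some $t\in T_\C$,
and then
\begin{equation*}
 \jj q=s(\jj)t=\jmath(qt^{-1})t=\jmath(q)\,t^*t .
\end{equation*}
The element $p=t^*t$ is determined by this equation and depends
antiholomorphically on $\tau\in\tf_\C^{\mathrm{reg}}$. As it lies in
$\exp\af$ it is constant. The identity extends to $Q$ by \eqref{eq:j}
and continuity.
\end{proof}

\section{Embeddings}
\label{sec:embeddings}

In this section we prove Theorems~\ref{thm:criterion},
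\ref{thm:embedding} and~\ref{thm:minimal}.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Corollary~\ref{cor:fibres} and \eqref{eq:support}, the fibre of
$\sigma_\Pi$ through $q$ consists of the points $qt$ with $t\in T$ and
$\gamma(t)=1$ for all $\gamma\in\Pi\cap F_q$. By Lemma~\ref{lem:cone}
it is a copy of the compact group dual to
\begin{equation}\label{eq:fibre}
 (\Lambda\cap F_q)\big/\,\Z(\Pi\cap F_q).
\end{equation}
So (iii) implies (i), and clearly (i) implies (ii).

Let $\phi$ be an injection as in (ii) and let $F$ be a flat. Choose
$q$ with $F_q=F$. The stabiliser of $\phi(q)$ equals that of $q$,
which is the annihilator of $\Lambda\cap F$. It is also the
annihilator of the weights of the non-zero components of $\phi(q)$.
These weights therefore generate $\Lambda\cap F$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:old}]
Here $\Pi$ is a basis of $\Lambda$, so \eqref{eq:fibre} is free of
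rank $\dim F_q-\abs{\Pi\cap F_q}$. This rank is zero if $F_q=\af$, and
at most $r-1$ otherwise. It equals $r-1$ for the plane of the highest
root, which contains no fundamental weight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
Since $s_q(\jj u)=\jmath\,s_q(u)$, the polynomial
$v_{-\gamma}\circ s_q$ is a real linear function of
$v_\gamma\circ s_q$. So $\sigma_\circ(q)$ determines $\bB_q$ and
$v_\gamma\circ s_q$ for all $\gamma\in\Gamma$, and hence $F_q$ by
\eqref{eq:support}. The equation
\begin{equation}\label{eq:eigen}
 \bB_q(u)\,v_\gamma(uq)=\ip{\gamma,\bt_q(u)}\,v_\gamma(uq)
\end{equation}
then determines $\ip{\gamma,\bt_q}$ for $\gamma\in\Gamma\cap F_q$, and
so determines $\bt_q$ by \eqref{eq:tauF}. Evaluating at $u=1$ we
recover $q$ from \eqref{eq:A}. Thus $\sigma_\circ$ is injective. It is
continuous, it is equivariant for actions of $\R_{>0}$ with positive
weights, and it vanishes only at the vertex. Hence it is proper, and
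so a closed embedding.

On a stratum $\sigma_\circ$ is smooth, by (Q2). Let $\dot q$ be a
tangent vector to the stratum at $q$ which is killed by
$d\sigma_\circ$, and let $\dot\bt$ be the corresponding variation of
$\bt_q$. Differentiating \eqref{eq:eigen} gives
$\ip{\gamma,\dot\bt}=0$ for $\gamma\in\Gamma\cap F_q$. If $\xi\in\af$
is orthogonal to $F_q$ then $\xi_Q$ vanishes at $q$. The corresponding
component of the hyperk\"ahler moment map is then critical at $q$, so
$\ip{\xi,\dot\bt}=0$. Hence $\dot\bt=0$, and $\dot q=0$ by
\eqref{eq:A}.

The map $\tilde\sigma_\Pi$ is a closed embedding exactly when $B$,
$\tau$ and the $v_\delta$ with $\delta\in\Pi$ generate the positively
graded algebra $\cO(Q)$. By \eqref{eq:A} they do so if
$\Gamma\subseteq\Pi$. Suppose conversely that they do, and let
$\gamma\in\Gamma$. Some monomial in them has weight $\gamma$ and
degree $\ell_\gamma$. So $\gamma=\sum\delta_i$ with
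$\delta_i\in\Pi\setminus\{0\}$ and
$\sum\ell_{\delta_i}\leqslant\ell_\gamma$. This forces
$\sum_i\abs{(\delta_i)_\alpha}=\abs{\gamma_\alpha}$ for every root, so
each $\delta_i$ lies on the ray through $\gamma$. As $\gamma$ is
primitive, $\gamma\in\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Let $\phi\colon Q\to E$ be an equivariant injection. Decompose
$E\otimes\C$ into irreducible summands $V\otimes\C_\nu\otimes S^d\C^2$,
where $V$ is a representation of $K$ and $\nu\in\Lambda$.

We first consider $\nu\neq0$. For $\gamma\in\Gamma$ let
$x_\gamma=y(0,a,b)$, where $(a_\alpha,b_\alpha)$ is $(1,0)$, $(0,0)$
or $(0,1)$ according as $\gamma_\alpha$ is positive, zero or negative.
The only non-zero coordinate of $x_\gamma$ in $\cA$ is
$v_\gamma=e_\gamma$. Its stabiliser in the maximal torus
$T\times T\times S^1$ is therefore the kernel of the character
$\chi=(\gamma,\gamma,\ell_\gamma)$. So the weights occurring in
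$\phi(x_\gamma)$ generate $\Z\chi$. Since $E$ is real, $k\chi$ is a
weight of $E\otimes\C$ for some $k\geqslant1$. This gives a summand
with
\begin{equation}\label{eq:summand}
 \nu=k\gamma,\qquad\dim V\geqslant\abs{W\gamma},\qquad
 d\geqslant k\ell_\gamma .
\end{equation}
Different elements of $\Gamma$ give different summands. The weights of
$T$ on a real irreducible summand have the form $\pm\nu$, so $E$ has
at least $\abs{\Gamma_+}$ summands on which $T$ acts non-trivially.

Next we show that $E^T\neq0$, by finding a $T$-fixed point other than
the vertex. As $K$ has rank at least two, there is a non-zero
nilpotent $e\in\kf_\C$ which is not regular. Let $xT_\C$ be the closed
orbit over $(e,0)$. It is preserved by $W$, so $F_x$ is $W$-invariant
and equals $0$ or $\af$. In the second case the closed orbit would
have maximal dimension, and so would be the whole fibre. But the fibre
contains one orbit for each Borel subalgebra containing $e$, and there
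is more than one of these. So $F_x=0$, and the first bound follows.

Now let $K=\SU(n)$ with $n\geqslant3$. The orbit $W\varpi_j$ has
$\binom nj$ elements, each with $\ell_\gamma=j(n-j)$. So the summands
\eqref{eq:summand} have total dimension at least the sum over $j$ in
\eqref{eq:dim}. It remains to show that $\dim E^T\geqslant3(n^2-1)$.
In terms of standard bases, let $x$ be the quiver with
\begin{equation}\label{eq:minimalquiver}
 \alpha_{n-1}=e_1e_1^*,\qquad\beta_{n-1}=e_1e_2^*
\end{equation}
and all other maps zero. It satisfies \eqref{eq:quiver} with all
scalars zero. Since $n-1\geqslant2$, it is fixed by elements of
$\prod_{k<n}\Un(k)$ with arbitrary determinants, so $x$ is $T$-fixed.
The centres of $\SU(n)$ and of $\SU(2)$ act on this quiver like
scalars in $\Un(n-1)$, so they also fix $x$. An element
$z+w\jj\in\SU(2)$ acts on it like any element of $\SU(n)$ with
$e_1\mapsto ze_1+we_2$ and $e_2\mapsto-\bar we_1+\bar ze_2$. Thus
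$\SU(2)x\subseteq Kx$. However $\SU(2)$ does not fix $x$, because
$B(x)\neq0$.

So $\phi(x)$ has a non-zero component in a summand with $\nu=0$ and
$d>0$. By what we have just seen, $d$ is even, $V$ is non-trivial, and
the centre of $\SU(n)$ acts trivially on $V$. The highest weight of
$V$ is then a non-zero element of the root lattice, so all $n^2-n$
roots are weights of $V$. Either $V$ is the adjoint representation, or
the Weyl orbit of its highest weight supplies at least $n$ further
weights. In both cases $\dim V\geqslant n^2-1$, and
$d+1\geqslant3$, as required.

Finally the summands displayed in \eqref{eq:new} are irreducible over
$\R$, and for $\SU(n)$ their dimensions add up to \eqref{eq:dim}.
\end{proof}

\section{The image of the embedding}
\label{sec:image}

In this section we find the image of the hyperk\"ahler moment map and
deduce Theorem~\ref{thm:image}.

For a path $(B,H)$ in $\kf\otimes\R^3$, Nahm's equations are
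\begin{equation}\label{eq:nahm}
 \dot B=-[H,B],\qquad\dot H=-2[B,B^*].
\end{equation}
If $\abs u=1$ then
$[\bH(u),\bB(u)]=z^2[H,B]-2zw[B,B^*]+w^2[H,B^*]$. So \eqref{eq:nahm}
is equivalent to
\begin{equation}\label{eq:lax}
 \dot\bB(u)=-[\bH(u),\bB(u)]\quad\text{for all }u\in\SU(2).
\end{equation}
In particular the equations are $\SU(2)$-invariant, and invariant
polynomials of $\bB(u)$ are constant along a solution. Let
$\cN_K\subseteq\kf\otimes\R^3$ be the set of initial values of bounded
solutions on $[0,\infty)$. Along any solution
\begin{equation*}
 \frac d{dr}\ip{H,[B,B^*]}=-2\abs{[B,B^*]}^2-2\abs{[H,B]}^2 .
\end{equation*}
Hence a bounded solution converges, along some sequence
$r_i\to\infty$, to a pair for which $B$, $B^*$ and $H$ commute. Such a
pair is $K$-conjugate to an element of $\tf\otimes\R^3$. So for every
$\bB\in\cN_K$ there is $\bt\in\tf\otimes\R^3$ which \emph{matches}
$\bB$, meaning that $\bB(u)$ and $\bt(u)$ match for all $u$.

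The next result is close to \cite[Theorem C]{CM}, which identifies the
torus reductions of $Q$ with Biquard's spaces. We give a direct proof
of the form we need.

\begin{proposition}\label{prop:nahm}
A pair of real quadratics $(\bB,\bt)$ equals $(\bB_q,\bt_q)$ for some
$q\in Q$ if and only if $\bB\in\cN_K$ and $\bt$ matches $\bB$. In
particular $\cN_K=\{\bB_q:q\in Q\}$.
\end{proposition}

We use two lemmas. The idea of obtaining Nahm's equations by
evaluating the moment map along a flow can be found in \cite{B1}, and
the second lemma is a version of the convexity argument of
\cite{Don,Kr}.

\begin{lemma}\label{lem:flow}
For every $q\in Q$ we have $\bB_q\in\cN_K$.
\end{lemma}

\begin{proof}
We have $\ip{\bB_q(u),\bB_q(u)}=\ip{\bt_q(u),\bt_q(u)}$. The
coefficient of $z^2w^2$ gives
$\abs H^2-2\abs B^2=\abs h^2-2\abs\tau^2$. Therefore the function
$f=\abs H^2-\abs h^2$ satisfies
\begin{equation*}
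 3f=(\abs H^2+4\abs B^2)-(\abs h^2+4\abs\tau^2),
\end{equation*}
and is $\SU(2)$-invariant. Consider the flow of $-\frac14\grad f$ on
the open stratum. By \eqref{eq:grad} its velocity at $q$ is the vector
generated by $(-H(q),h(q))\in i\kf\oplus\af$. So $\dot B=-[H,B]$ and
$\dot\tau=0$. The flow commutes with $\SU(2)$, so \eqref{eq:lax} holds
and $\bt$ is constant. Since $f$ does not increase, neither does
$\abs H^2+4\abs B^2$.

A flow line has the form $g(r)q$, where $g(r)\in K_\C\times T_\C$
solves $\dot gg^{-1}=(-H,h)$. The right-hand side is bounded for
$r\geqslant0$. So in finite time the flow line stays in a compact
subset of the stratum, and it exists for all $r\geqslant0$. This
proves the lemma on the open stratum. The solutions obtained are
bounded in norm by their initial values, so the result extends to $Q$
by continuous dependence on initial values.
\end{proof}

Call $\bt=(\tau,h)$ \emph{general} if $\ip{\nu-\nu',\tau}=0$ implies
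$\ip{\nu-\nu',h}=0$, for all weights $\nu,\nu'$ of the adjoint
representation, including zero. Any $\bt$ becomes general after a
generic rotation.

\begin{lemma}\label{lem:unique}
If $(B,H_1)$ and $(B,H_2)$ lie in $\cN_K$ and are matched by the same
general $\bt$, then $H_1=H_2$.
\end{lemma}

\begin{proof}
The two solutions $(B_i(r),H_i(r))$ together form a bounded solution
for $K\times K$. In the unitary representation $\End(\kf_\C)$ it acts
by
\begin{equation*}
 Dk=(\ad B_1)k-k\ad B_2,\qquad Ak=(\ad H_1)k-k\ad H_2,
\end{equation*}
and $(D,A)$ satisfies \eqref{eq:nahm}. Let $k(r)$ solve $\dot k=-Ak$
with $k(0)=I$. Then $\frac d{dr}(Dk)=-ADk$ and $Dk$ vanishes at $0$,
so $Dk=0$ throughout. The function $\psi=(Ak,k)/\abs k^2$, formed with
the Hermitian inner product, vanishes at $0$ because $\ad H_i$ is
trace-free. It satisfies
\begin{equation}\label{eq:psi}
 \dot\psi=-2\bigl(\abs{D^*k}^2+\abs{Ak-\psi k}^2\bigr)/\abs k^2
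 \leqslant0 .
\end{equation}

Choose $r_i\to\infty$ along which $(D,A,k/\abs k)$ converges to
$(D_\infty,A_\infty,k_\infty)$, with $D_\infty$, $D_\infty^*$ and
$A_\infty$ commuting. For all $r$, and so in the limit, the
characteristic polynomial of $z^2D-zwA-w^2D^*$ is
\[
 \prod_{\nu,\nu'}\bigl(X-\ip{\nu-\nu',\bt(u)}\bigr).
\]
By unique factorisation in $\C[X,z,w]$, the joint eigenvalues of
$(D_\infty,A_\infty)$ are the pairs
$(\ip{\nu-\nu',\tau},\ip{\nu-\nu',h})$. As $\bt$ is general and
$D_\infty k_\infty=0$, we get $A_\infty k_\infty=0$. Thus
$\psi(r_i)\to0$, and $\psi$ vanishes identically. Now \eqref{eq:psi}
at $r=0$ gives $\ad H_1=\ad H_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nahm}]
The conditions are necessary by Lemma~\ref{lem:flow}. Suppose that
they hold for $\bB=(B,H)$ and $\bt=(\tau,h)$. After a rotation we may
assume that $\bt$ is general. Let $qT_\C$ be the closed orbit over
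$(B,\tau)$. By \eqref{eq:tauF}, every root orthogonal to $F_q$
vanishes on $\tau$, and hence on $h$. As $F_q$ is a flat, $h\in F_q$.
By Lemma~\ref{lem:KN} we may move $q$ in its orbit so that $h(q)=h$.
Then $\bt_q=\bt$, and Lemmas~\ref{lem:flow} and~\ref{lem:unique} give
$\bB_q=\bB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:image}]
By Proposition~\ref{prop:nahm}, applied to the quiver space for
$\SU(m)$, condition (iii) says that $\bB\in\cN_{\SU(m)}$. A solution
of \eqref{eq:nahm} which starts in $\kf\otimes\R^3$ stays there. So
for $\bB\in\kf\otimes\R^3$, condition (iii) is equivalent to
$\bB\in\cN_K$. By \eqref{eq:sweep}, condition (i) says that $s$ is a
section with $s(\jj u)=\jj s(u)$. Condition (ii) then says that
$\bh(u)\in C_{s(u)}$ for all $u$.

A twistor line has these three properties, by Lemmas~\ref{lem:KN}
and~\ref{lem:flow}. Conversely suppose that $s$ has them. Since $s$
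takes values in $Q$, the quadratic $\bt$ matches $\bB$. By
Proposition~\ref{prop:nahm} there is $q$ with
$(\bB_q,\bt_q)=(\bB,\bt)$. The section $s$ satisfies
\eqref{eq:closed}, so Proposition~\ref{prop:rigid} gives $s=s_{qt}$
for some $t\in T$.
\end{proof}

\begin{example}
Let $K=\SU(2)$. Then $Q=\HH^2$ and $\Gamma_+$ is a single weight
$\gamma$, which we take to be dominant. The component
$v_\gamma\circ s_q=z\alpha_1+w\beta_1^*$ already identifies $Q$ with
$H^0(\PP^1,\cO(1)\otimes\C^2)$. This is why $\SU(2)$ is excluded from
Theorem~\ref{thm:minimal}.
\end{example}

\begin{example}
Let $K=\SU(3)$. Then $\Gamma$ has six elements, each with
$\ell_\gamma=2$, and $\dim_\R\cR_\circ=78$. The fundamental weights
span two of the three root lines. The circle of
Example~\ref{ex:counter} is the $T$-orbit of a point whose flat is the
third.

This case also shows that neither (ii) nor (iii) can be omitted from
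Theorem~\ref{thm:image}. All coordinates have degree two, so
$i\in\C^*$ acts on $\cA$ as $-1$, and $-s_q$ satisfies (i) for every
$q$. First let $q$ be the quiver \eqref{eq:minimalquiver}. Then
$\bt_q=0$, so $-s_q$ satisfies (ii). The solution of \eqref{eq:nahm}
starting at $-\bB_q$ is $\bB_q/(2r-1)$, which has a pole, so (iii)
fails. Next let $q$ be the point $x_\gamma$ of
\S\ref{sec:embeddings}. Then $B(q)=0$, so the solution starting at
$-\bB_q$ is constant and (iii) holds. But $h(q)$ is a positive
multiple of $\gamma$ and $v_{-\gamma}(q)=0$, so $-s_q$ violates (ii)
at $u=1$.
\end{example}

\section{Other compact groups}
\label{sec:other}

Let $K'=K/Z$, where $Z$ is a subgroup of the centre. Every compact
connected semisimple group has this form, and its universal implosion
is $Q/Z$. Let $\Lambda'\subseteq\Lambda$ be the weight lattice of
$T/Z$. The moment maps and the $v_\gamma$ with $\gamma\in\Lambda'$
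descend to $Q/Z$. The fibres of the hyperk\"ahler moment map are
orbits of $T/Z$, and the stabiliser of the class of $q$ is the
annihilator of $\Lambda'\cap F_q$. The proof of
Theorem~\ref{thm:criterion} therefore applies to $K'$, with $\Lambda'$
in place of $\Lambda$. Taking for $\Pi$ a union of bases of the
lattices $\Lambda'\cap F$ gives an injective map, which is proper by
homogeneity. So the universal implosion of every compact connected
semisimple group has an equivariant closed embedding in a space of
sections.

For simple groups other than $\SU(n)$, Theorem~\ref{thm:minimal} and
\eqref{eq:summand} show that the number of summands of $\cR_\circ$,
their $T$-weights and the degrees $\ell_\gamma$ cannot be reduced. We
have not proved that its dimension is least in these cases, because
the bound $\dim V\geqslant\abs{W\gamma}$ in \eqref{eq:summand} is
attained by $V_\gamma$ only when $\gamma$ is minuscule.

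\end{document}
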